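\documentclass[fontsize=12pt,a4paper,headings=normal,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[version=4]{mhchem}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\Large Sequential and distributive dual futile cycle:\\
a short proof, without computer algebra,\\
that mass action kinetics excludes Hopf bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vassena recently proved that the Jacobian of the mass action dual futile cycle has no nonzero purely imaginary eigenvalue at any positive steady state. That proof uses Hurwitz determinants and computer expansions with millions of monomials. We give an elementary proof that can be checked by hand. The eigenvalue equation is written as a sum of eight terms, and at each nonzero point of the imaginary axis these terms, suitably grouped, lie in a common open half-plane. Mass action enters only through two inequalities, so the conclusion extends to an explicit open set of Jacobians with general kinetics.
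\end{abstract}

\tableofcontents

\section{Introduction}

In the sequential and distributive dual futile cycle,
\begin{equation}\label{network}
\begin{gathered}
\ce{A}+\ce{E}\;\overset{1}{\underset{2}{\rightleftharpoons}}\;\ce{U}\;\overset{3}{\longrightarrow}\;
\ce{B}+\ce{E}\;\overset{4}{\underset{5}{\rightleftharpoons}}\;\ce{V}\;\overset{6}{\longrightarrow}\;\ce{C}+\ce{E},\\
\ce{C}+\ce{F}\;\overset{7}{\underset{8}{\rightleftharpoons}}\;\ce{X}\;\overset{9}{\longrightarrow}\;
\ce{B}+\ce{F}\;\overset{10}{\underset{11}{\rightleftharpoons}}\;\ce{Y}\;\overset{12}{\longrightarrow}\;\ce{A}+\ce{F},
\end{gathered}
\end{equation}
a kinase $\ce{E}$ and a phosphatase $\ce{F}$ interconvert three forms $\ce{A},\ce{B},\ce{C}$ of a protein through the complexes $\ce{U},\ce{V},\ce{X},\ce{Y}$.

Whether this network admits a Hopf bifurcation under mass action kinetics was open for years. Conradi, Feliu and Mincheva \cite{CFM} excluded it for simplified networks with two intermediates, and Feliu and Kaihnsa \cite{FK} for those with three. Vassena \cite[Thm.~5.8]{Vas} settled the full network. All three works use Hurwitz determinants. The proof in \cite{Vas}, the only one known to us, requires several computer expansions, one of them with 4,295,079 terms, and a further computer-verified positivity certificate in fourteen variables. Here we prove the same theorem with no Hurwitz determinant and no computer.

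We keep the notation of \cite{Vas} for the Jacobian. If $\rho_1,\dots,\rho_{12}$ are the reaction rates, the concentrations obey
\begin{equation}\label{ode}
\begin{aligned}
[\dot{\ce{A}}]&=-\rho_1+\rho_2+\rho_{12}, &\qquad [\dot{\ce{C}}]&=-\rho_7+\rho_8+\rho_6,\\
[\dot{\ce{U}}]&=\rho_1-\rho_2-\rho_3, & [\dot{\ce{X}}]&=\rho_7-\rho_8-\rho_9,\\
[\dot{\ce{V}}]&=\rho_4-\rho_5-\rho_6, & [\dot{\ce{Y}}]&=\rho_{10}-\rho_{11}-\rho_{12},\\
[\dot{\ce{E}}]&=-[\dot{\ce{U}}]-[\dot{\ce{V}}], & [\dot{\ce{F}}]&=-[\dot{\ce{X}}]-[\dot{\ce{Y}}],\\
[\dot{\ce{B}}]&=\rho_3-\rho_4+\rho_5+\rho_9-\rho_{10}+\rho_{11}.
\end{aligned}
\end{equation}
The derivative of a rate with respect to one of its reactants is named after the reactant and indexed by the reaction: $e_4=\partial\rho_4/\partial[\ce{E}]$, $u_3=\partial\rho_3/\partial[\ce{U}]$, and so on. The index is dropped in $a=\partial\rho_1/\partial[\ce{A}]$ and $c=\partial\rho_7/\partial[\ce{C}]$. We assume that these sixteen derivatives are positive and collect them in a vector $\mathbf p$. With the species ordered alphabetically, the Jacobian is
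{\scriptsize
\[
G=\begin{pmatrix}
-a & 0 & 0 & -e_1 & 0 & u_2 & 0 & 0 & y_{12}\\
0 & -b_4-b_{10} & 0 & -e_4 & -f_{10} & u_3 & v_5 & x_9 & y_{11}\\
0 & 0 & -c & 0 & -f_7 & 0 & v_6 & x_8 & 0\\
-a & -b_4 & 0 & -e_1-e_4 & 0 & u_2+u_3 & v_5+v_6 & 0 & 0\\
0 & -b_{10} & -c & 0 & -f_7-f_{10} & 0 & 0 & x_8+x_9 & y_{11}+y_{12}\\
a & 0 & 0 & e_1 & 0 & -u_2-u_3 & 0 & 0 & 0\\
0 & b_4 & 0 & e_4 & 0 & 0 & -v_5-v_6 & 0 & 0\\
0 & 0 & c & 0 & f_7 & 0 & 0 & -x_8-x_9 & 0\\
0 & b_{10} & 0 & 0 & f_{10} & 0 & 0 & 0 & -y_{11}-y_{12}
\end{pmatrix}.
\]}%
Under mass action kinetics, each rate is a positive constant times the product of the concentrations of its reactants: $\rho_1=\kappa_1[\ce{A}][\ce{E}]$, $\rho_2=\kappa_2[\ce{U}]$, and so on.

The main result is Thm.~\ref{thm:main}. In Sec.~\ref{sec:prelim} we show that every nonzero eigenvalue of $G$ is a root of a polynomial $g$, written as a sum of eight terms. Let $\Theta$ be the phase of the first term at $\lambda=i\omega$. In Sec.~\ref{sec:sufficient} we show that $g(i\omega)\ne0$ if $\Theta<2\pi$, for any kinetics. In Sec.~\ref{sec:ma} we show that $g(i\omega)\neq0$ if $\Theta\ge2\pi$, under mass action. Sec.~\ref{sec:conclusion} records how little of mass action is needed.

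\paragraph{Credits.} We take from \cite{Vas} the use of the network symmetry (see also \cite{FK}), the sums $[\ce{A}]+[\ce{U}]$ and $[\ce{C}]+[\ce{X}]$, the constraints \eqref{MA} together with the reconstruction of concentrations from $\mathbf p$, and the idea of separating the negative terms, which carry the factor $v_6y_{12}$. Parametrizing a Jacobian by concentrations and fluxes goes back to Clarke \cite{Clarke}. Excluding imaginary roots by bounding phase differences is standard in robust control \cite{BCK}. So is the use of a phase condition at some frequencies and a gain condition at the others \cite{GAL}. No result of these works is assumed below.

\paragraph{Disclaimer on AI contribution.} This note, including its proof, was produced by an AI language model.

\section{Structural preliminaries}\label{sec:prelim}

In this section and the next, $\mathbf p>0$ is arbitrary.

\paragraph{The scales.} Fix positive numbers $A,B,C,E,F,U,V,X,Y$ such that
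\begin{equation}\label{scales}
\begin{aligned}
aA&=e_1E=(u_2+u_3)U, &\qquad b_4B&=e_4E=(v_5+v_6)V,\\
cC&=f_7F=(x_8+x_9)X, & b_{10}B&=f_{10}F=(y_{11}+y_{12})Y.
\end{aligned}
\end{equation}
They exist and are unique up to a common factor: $B$ determines $E,V,F,Y$ by the right column, and then $A,U,C,X$ by the left column. We put
\[
j:=y_{12}Y,\qquad k:=v_6V.
\]

\paragraph{The symmetry.} Exchanging the two lines of \eqref{network} preserves the network. It exchanges reactions $\ell$ and $\ell+6$ for $\ell=1,\dots,6$, fixes $B$, and acts by
\[
A\leftrightarrow C,\qquad E\leftrightarrow F,\qquad U\leftrightarrow X,\qquad V\leftrightarrow Y,\qquad j\leftrightarrow k.
\]
A prime denotes the mirror image of an expression under this exchange, and never a derivative. Every statement below also holds in its mirrored form.

\paragraph{The eigenvalue equation.} We use four linear polynomials in $\lambda$,
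\[
n:=1+\frac AU\Big(1+\frac{\lambda}{u_2+u_3}\Big),\qquad
\beta:=1+\frac{\lambda}{v_5+v_6},\qquad
r:=A+En,\qquad h:=V+E\beta,
\]
and build from them four quadratics and one cubic:
\begin{equation}\label{polys}
\begin{gathered}
P:=nh+A\beta=Vn+\beta r,\qquad M:=P-V,\\
R:=\lambda r+u_3E,\qquad S:=R+u_3A,\qquad Z:=\lambda P+u_3h.
\end{gathered}
\end{equation}
All of them have positive coefficients. Since $rZ-PR=u_3(rh-EP)=u_3AV$, we have
\begin{equation}\label{identity}
rZ-MR=VS.
\end{equation}

\begin{lemma}\label{lem:g}
Every nonzero eigenvalue of $G$ is a root of
\begin{equation}\label{g}
g:=B\,ZZ'+V\,SZ'+Y\,ZS'+j\,MR'+k\,RM'-jkB-jk\,r-jk\,r'.
\end{equation}
\end{lemma}

\begin{proof}
Let $(Az_A,Bz_B,\dots,Yz_Y)$ be an eigenvector with eigenvalue $\lambda\ne0$. By \eqref{scales}, rows $\ce{U}$ and $\ce{V}$ of $G$ give
\[
\Big(1+\frac{\lambda}{u_2+u_3}\Big)z_U=z_A+z_E,\qquad \beta z_V=z_B+z_E.
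\]
Rows $\ce{E},\ce{U},\ce{V}$ add up to zero, so $Ez_E+Uz_U+Vz_V=0$. Solving these three equations,
\begin{equation}\label{solve}
z_E=\beta z_V-z_B,\quad\; Uz_U=Ez_B-hz_V,\quad\; Az_A+Uz_U=nUz_U-Az_E=rz_B-Pz_V.
\end{equation}
By \eqref{solve} and its mirror image, $(z_V,z_Y,z_B)$ determines the eigenvector, and is therefore nonzero.

The sum of rows $\ce{A}$ and $\ce{U}$ gives $\lambda(Az_A+Uz_U)=jz_Y-u_3Uz_U$, and rows $\ce{C}$ and $\ce{X}$ give the mirrored equation. The seven rows other than $\ce{E}$ and $\ce{F}$ add up to zero, so the corresponding seven entries of the eigenvector do too. After substituting \eqref{solve} and its mirror image, these three equations become
\[
\begin{pmatrix} Z& j&-R\\ k& Z'&-R'\\ -M&-M'&B+r+r'\end{pmatrix}
\begin{pmatrix}z_V\\ z_Y\\ z_B\end{pmatrix}=0.
\]
Hence the determinant
\[
(B+r+r')(ZZ'-jk)-MRZ'-ZM'R'+jMR'+kRM'
\]
vanishes. By \eqref{identity} and its mirror image, it equals $g$.
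\end{proof}

\section{A sufficient condition for excluding an imaginary root}\label{sec:sufficient}

From now on, all polynomials are evaluated at $\lambda=i\omega$ with $\omega>0$. Let $\mathcal Q$ be the open first quadrant of $\mathbb C$. It contains $n$, $n-1$, $\beta$, $r$ and $h$. A product of two elements of $\mathcal Q$ has positive imaginary part, and their quotient has positive real part.

Write $r=r_0+r_1\lambda$, so that
\[
r_0=A+E+\frac{AE}{U},\qquad r_1=\frac{AE}{(u_2+u_3)U},\qquad R=u_3E-\omega^2r_1+i\omega r_0 .
\]
In particular,
\begin{equation}\label{amgm}
|R|\ge\omega r_0>\omega(A+E),\qquad r_0^2\ge4(A+E)\frac{AE}{U}>4u_3(A+E)\,r_1 .
\end{equation}

\begin{prop}[Location of the quotients]\label{prop:quot}
For every $\omega>0$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R/r$, $S/r$ and $M/r$ lie in $\mathcal Q$, and $|R/r|>\frac34\omega$;
\item $\Re(S/R)>\frac34$ and $\Im(S/R)<0$;
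\item $\Re(Z/R)>1$, and if $\Re R\le0$ then $\Im(Z/R)>0$;
\item $\Re(Z/P)>0$ and $\Re(Z/M)>0$;
\item $\Im(Z/S)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w:=\lambda n+u_3$. Then $\Im w>0$, $R=Ew+\lambda A$ and $Z=Vw+\beta R$.
\begin{enumerate}[label=(\roman*)]
\item Both $R/r$ and $S/r$ have the form $i\omega+t/r$ with $0<t\le u_3(A+E)$. The real part is positive, and the imaginary part is $\omega(1-tr_1/|r|^2)>\frac34\omega$ by \eqref{amgm}. Next, $r/(n-1)=E+(A+E)/(n-1)$ lies in the open fourth quadrant. Hence $M/r=\beta+V(n-1)/r\in\mathcal Q$.

\item We have $S/R=1+u_3A/R$, where $\Im R>0$ and $\Re(1/R)>-\omega^2r_1/|R|^2\ge-r_1/r_0^2$. Now apply \eqref{amgm}.

\item Since $\Im w>0$, the number $R/w=E+i\omega A/w$ has positive real part. Its imaginary part has the sign of $\Re w=(\Re R)/E$. Both claims follow from $Z/R=\beta+Vw/R$.

\item The numbers $P/h=n+A\beta/h$ and $M/h=(n-1)+(A+E)\beta/h$ have positive real part. So does $i\omega/M$, because $\Im M>0$ by (i). It remains to write
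\[
\frac ZP=i\omega+u_3\frac hP,\qquad \frac ZM=i\omega+V\frac{i\omega}{M}+u_3\frac hM .
\]

\item The number $w/(\lambda+u_3)=1+i\omega(n-1)/(\lambda+u_3)$ has positive imaginary part. Hence $S/w=E+A(\lambda+u_3)/w$ has negative imaginary part. Also $R/S\in\mathcal Q$ by (ii). Thus both summands of $Z/S=Vw/S+\beta R/S$ have positive imaginary part.\qedhere
\end{enumerate}
\end{proof}

Each polynomial $f\in\{r,R,S,M,P,Z\}$ is positive at $\omega=0$ and, as just seen, nonzero for $\omega>0$. Its \emph{phase} $\arg f$ is the argument of $f(i\omega)$ that is continuous in $\omega\ge0$ and vanishes at $\omega=0$. Phases are real numbers, not classes modulo $2\pi$, and the phase of a product is the sum of the phases of its factors. Each quotient in Prop.~\ref{prop:quot} stays in its quadrant or half-plane for all $\omega>0$. By continuity,
\begin{gather}
0<\arg r<\tfrac\pi2,\qquad 0<\arg f-\arg r<\tfrac\pi2\quad\text{for } f=R,S,M,\label{ph1}\\
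0<\arg Z-\arg S<\pi,\qquad |\arg Z-\arg f|<\tfrac\pi2\quad\text{for } f=R,M,P.\label{ph2}
\end{gather}
In particular, the phases of $R,S,M$ lie in $(0,\pi)$, and $\arg r<\arg Z<\frac{3\pi}2$. We define
\[
\Theta:=\arg Z+\arg Z'.
\]

\begin{lemma}\label{lem:low}
If $\Theta<2\pi$ at some $\omega>0$, then $g(i\omega)\ne0$.
\end{lemma}

\begin{proof}
We show that the eight terms of \eqref{g} have arguments that differ pairwise by less than $\pi$. They then lie in a common open half-plane bounded by a line through $0$, so their sum is nonzero.

The first five terms are positive multiples of
\[
ZZ',\qquad SZ',\qquad ZS',\qquad MR',\qquad RM'.
\]
By \eqref{ph2}, the first three have phases in $(\Theta-\pi,\Theta]$. By \eqref{ph1} and \eqref{ph2}, the phases of $M$ and of $R$ differ by less than $\frac\pi2$ from those of each of $Z,R,S,M$. Comparing factor by factor, the phases of $MR'$ and of $RM'$ thus differ by less than $\pi$ from those of all five products. This settles the pairs among the first five terms.

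Put $\theta:=\arg r+\arg r'\in(0,\pi)$. The five phases above lie in $(\theta,2\pi)$, where the upper bound uses $\Theta<2\pi$ for the first three. The last three terms of \eqref{g} have arguments $\pi$, $\pi+\arg r$ and $\pi+\arg r'$, which lie in $[\pi,\pi+\theta)$. These are at distance less than $\pi$ from each other and from every point of $(\theta,2\pi)$.
\end{proof}

\section{Mass action kinetics}\label{sec:ma}

\subsection{Steady-state constraints}\label{sec:constraints}

At a positive steady state of the mass action system, the concentrations themselves satisfy \eqref{scales}. Indeed, $a[\ce{A}]=e_1[\ce{E}]=\rho_1$, and $[\dot{\ce{U}}]=0$ gives $\rho_1=(u_2+u_3)[\ce{U}]$. The other three complexes are treated in the same way. Moreover, $[\dot{\ce{A}}]+[\dot{\ce{U}}]=0$ and $[\dot{\ce{C}}]+[\dot{\ce{X}}]=0$ give
\begin{equation}\label{flux}
j=u_3U,\qquad k=x_9X.
\end{equation}
For any $\mathbf p>0$, substituting the solution of \eqref{scales} shows that \eqref{flux} is equivalent to
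\begin{equation}\label{MA}\tag{MA}
\frac{u_3}{u_2+u_3}\,\frac{b_4}{b_{10}}=\frac{y_{12}}{y_{11}+y_{12}}\,\frac{e_4}{e_1},
\qquad
\frac{v_6}{v_5+v_6}\,\frac{b_4}{b_{10}}=\frac{x_9}{x_8+x_9}\,\frac{f_7}{f_{10}}.
\end{equation}
These are the constraints (MA1) and (MA2) of \cite{Vas}. For the rest of this section we assume only their consequence
\begin{equation}\label{weak}
j<(u_2+u_3)U,\qquad k<(x_8+x_9)X,
\end{equation}
which is invariant under the symmetry. The inequality $k<(v_5+v_6)V$ and its mirror image hold by the definition of $k$ and $j$.

\subsection{Two estimates for the cubic}

\begin{prop}\label{prop:Z}
Assume \eqref{weak}. For every $\omega>0$,
\begin{gather}
\arg Z<\frac\pi2+\arctan\frac{|R|}{j}+\arctan\frac{|R|}{k},\label{Z1}\\
-jk\Im Z<\tfrac14\,\omega V|R|^2.\label{Z2}
\end{gather}
\end{prop}

\begin{proof}
Factor $P=n\,(V+\beta r/n)$. By \eqref{weak} and \eqref{amgm}, the first factor satisfies
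\[
\Re n>1,\qquad \Im n<\omega A/j<|R|/j.
\]
The number $r/n=E+A/n$ lies in the open fourth quadrant and has real part less than $A+E$. Since $\Re\beta=1$ and $0<\Im\beta<\omega V/k$, the second factor satisfies
\[
\Re(V+\beta r/n)>V,\qquad \Im(V+\beta r/n)<\frac{\omega V}{k}(A+E)<V\,\frac{|R|}{k}.
\]
Both factors stay in the right half-plane for all $\omega$, so $\arg P$ is the sum of their principal arguments. It is thus less than $\arctan(|R|/j)+\arctan(|R|/k)$, and \eqref{Z1} follows from \eqref{ph2}.

The cubic $Z$ has positive coefficients, and its leading coefficient is $r_1/(v_5+v_6)$. By \eqref{weak}, $jr_1<AE<r_0^2/4$. Therefore
\[
-jk\Im Z<\omega^3\cdot jr_1\cdot\frac{k}{v_5+v_6}<\tfrac14\,\omega^3r_0^2\,V\le\tfrac14\,\omega V|R|^2.\qedhere
\]
\end{proof}

\subsection{Hopf exclusion}

\begin{lemma}\label{lem:high}
Assume \eqref{weak}. If $\Theta\ge2\pi$ at some $\omega>0$, then $g(i\omega)\ne0$.
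\end{lemma}

\begin{proof}
We first draw two consequences of $\Theta\ge2\pi$. One is
\begin{equation}\label{gain}
|RR'|>jk.
\end{equation}
Indeed, if $|RR'|\le jk$, then
\[
\arctan\frac{|R|}{j}+\arctan\frac{|R'|}{k}\le\frac\pi2,\qquad
\arctan\frac{|R|}{k}+\arctan\frac{|R'|}{j}\le\frac\pi2,
\]
and adding \eqref{Z1} to its mirror image gives $\Theta<2\pi$.

The other is that $\psi:=\arg Z-\arg R$ and its mirror image $\psi'$ lie in $(0,\frac\pi2)$. By \eqref{ph2}, only $\psi>0$ needs proof. From $\arg Z'<\frac{3\pi}2$ we get $\arg Z>\frac\pi2$, which suffices if $\arg R\le\frac\pi2$. Otherwise $\Re R<0$, and Prop.~\ref{prop:quot}(iii) applies.

We now choose the half-plane. Put
\[
\varphi:=\min(\psi,\psi'),\qquad \Phi:=\arg R+\arg R'+\varphi=\Theta-\max(\psi,\psi'),
\]
so that
\begin{equation}\label{Phi}
\tfrac{3\pi}2<\Phi\le\arg Z+\arg R'.
\end{equation}
Consider the real-linear functional on $\mathbb C$ given by
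\[
\Lambda(z):=\Re\frac{e^{-i\varphi}z}{RR'}=\frac{|z|}{|RR'|}\cos(\Phi-\arg z).
\]
We estimate it on the terms of $g$.

\begin{enumerate}
\item \emph{$\Lambda(ZZ'-jk)>0$.} By symmetry, we may suppose $\varphi=\psi$. Prop.~\ref{prop:quot}(iii) gives $\Lambda(ZZ')=|Z/R|\,\Re(Z'/R')>1$, whereas $\Lambda(jk)<1$ by \eqref{gain}.

\item \emph{$\Lambda(MR')>0$.} By \eqref{Phi}, \eqref{ph2} and $\arg M+\arg R'<2\pi$,
\[
-\tfrac\pi2<\Phi-\arg M-\arg R'\le\arg Z-\arg M<\tfrac\pi2 .
\]

\item \emph{$\Lambda(SZ')>\frac34$.} Let $\zeta:=e^{-i\varphi}Z'/R'$. Since $0<\varphi\le\psi'<\frac\pi2$, we have $\Im\zeta\ge0$ and $\Re\zeta\ge\Re(Z'/R')>1$. By Prop.~\ref{prop:quot}(ii),
\[
\Lambda(SZ')=\Re(S/R)\Re\zeta-\Im(S/R)\Im\zeta>\tfrac34 .
\]

\item \emph{$\Lambda(jk\,r')<\frac13V$.} By \eqref{Phi} and the mirror image of \eqref{ph1},
\[
\pi<\Phi-\arg r'<\arg Z+\tfrac\pi2<2\pi.
\]
The cosine increases on $(\pi,2\pi)$, so $\cos(\Phi-\arg r')<-\sin(\arg Z)=-\Im Z/|Z|$. By \eqref{Z2} and Prop.~\ref{prop:quot}(i),(iii),
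\[
\Lambda(jk\,r')<\frac{|r'|}{|RR'|}\cdot\frac{\omega V|R|^2}{4|Z|}
=\frac V4\cdot\frac{\omega|r'|}{|R'|}\cdot\frac{|R|}{|Z|}<\frac V4\cdot\frac43=\frac V3 .
\]
\end{enumerate}
The definition of $\Lambda$ is symmetric, so the mirrored estimates hold with the same $\Lambda$. Since $\frac34>\frac13$, the functional $\Lambda$ is positive on each of the five summands of
\[
g=B\,(ZZ'-jk)+j\,MR'+k\,RM'+(V\,SZ'-jk\,r')+(Y\,ZS'-jk\,r).
\]
Hence $g(i\omega)\neq0$.
\end{proof}

The three lemmas together give the theorem.

\begin{theorem}[{Vassena \cite[Thm.~5.8]{Vas}}]\label{thm:main}
If $\mathbf p>0$ satisfies \eqref{MA}, then $G$ has no nonzero purely imaginary eigenvalue. Consequently, for any positive rate constants, the system \eqref{ode} with mass action kinetics has no Hopf bifurcation at a positive steady state.
\end{theorem}

\begin{proof}
The constraints \eqref{MA} imply \eqref{weak}. By Lemmas~\ref{lem:low} and~\ref{lem:high}, $g(i\omega)\ne0$ for all $\omega>0$. By Lemma~\ref{lem:g}, $i\omega$ is not an eigenvalue of $G$, and neither is $-i\omega$ because $G$ is real. A Hopf bifurcation requires such a pair of eigenvalues, and \eqref{MA} holds at every positive mass action steady state by Sec.~\ref{sec:constraints}.
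\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof is short because the eigenvalue equation is never expanded. Each term of \eqref{g} is a product of a factor belonging to the kinase and a factor belonging to the phosphatase, both of degree at most three, and the phases of these factors can be compared directly.

Mass action was used only through \eqref{weak}. In terms of $\mathbf p$, we have therefore shown that $G$ has no nonzero purely imaginary eigenvalue on the whole open set
\[
\frac{y_{12}}{y_{11}+y_{12}}<\frac{b_4e_1}{b_{10}e_4},\qquad
\frac{v_6}{v_5+v_6}<\frac{b_{10}f_7}{b_4f_{10}},
\]
whatever the kinetics. Some restriction is necessary, since \cite[Sec.~3]{Vas} exhibits imaginary eigenvalues under parameter-rich kinetics. That example violates the first inequality: its two sides are $1/2$ and $1/400$.

We have not addressed Vassena's conjecture \cite[Conj.~3.1]{Vas} that, for arbitrary $\mathbf p>0$, the Jacobian reduced to a stoichiometric compatibility class is Hurwitz stable whenever its determinant is positive. The theorem is also local, and it leaves open the existence of periodic orbits that do not arise from a Hopf bifurcation.

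\begin{thebibliography}{CFM20}

\bibitem[BCK95]{BCK}
S.~P. Bhattacharyya, H.~Chapellat, and L.~H. Keel, \emph{Robust Control: The Parametric Approach}, Prentice Hall, 1995.

\bibitem[CFM20]{CFM}
C.~Conradi, E.~Feliu, and M.~Mincheva, \emph{On the existence of Hopf bifurcations in the sequential and distributive double phosphorylation cycle}, Mathematical Biosciences and Engineering \textbf{17} (2020), no.~1, 494--513.

\bibitem[Cla80]{Clarke}
B.~L. Clarke, \emph{Stability of complex reaction networks}, Advances in Chemical Physics \textbf{43} (1980), 1--215.

\bibitem[FK26]{FK}
E.~Feliu and N.~Kaihnsa, \emph{Network reduction and absence of Hopf bifurcations in dual phosphorylation networks with three intermediates}, Studies in Applied Mathematics \textbf{157} (2026), no.~3, e70268; arXiv:2405.16179.

\bibitem[GAL07]{GAL}
W.~M. Griggs, B.~D.~O. Anderson, and A.~Lanzon, \emph{A ``mixed'' small gain and passivity theorem in the frequency domain}, Systems \& Control Letters \textbf{56} (2007), 596--602.

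\bibitem[Vas26]{Vas}
N.~Vassena, \emph{Sequential and distributive dual futile cycle: Hopf bifurcation can occur under parameter-rich kinetics but cannot occur under mass action kinetics}, arXiv:2608.27081 (2026).

\end{thebibliography}

\end{document}
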